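\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\hl}{\mathcal H}
\newcommand{\mb}{\textup{M\"ob}}

\begin{document}

\title[M\"obius bounded weakly homogeneous operators]{A short proof of Ghara's theorem on M\"obius bounded weakly homogeneous operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Bagchi and Misra, Ghara showed that certain products of reproducing kernels on the unit disc give M\"obius bounded weakly homogeneous operators that are not similar to homogeneous ones. We give a short, self-contained proof of his theorem. The mean value property of harmonic functions and the connectedness of the real line take the place of three results used in the original argument: the classification of homogeneous operators in $B_1(\D)$, a theorem of Salinas on products of kernels, and the similarity criterion for weighted shifts. The proof needs no Cowen--Douglas hypothesis. It also shows that the similarities between these operators and their M\"obius transforms cannot be chosen with bounded condition numbers.
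\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the open unit disc and $\mb$ for the group of maps
\[
\varphi_{\theta,a}(z)=e^{i\theta}\frac{z-a}{1-\bar a z},\qquad \theta\in\mathbb R,\ a\in\D .
\]
If $T$ is a bounded operator on a complex Hilbert space and $\sigma(T)\subseteq\overline{\D}$, then the Taylor series of each $\varphi\in\mb$, evaluated at $T$, converges in norm to an operator $\varphi(T)$.

\begin{definition}
Let $T$ be a bounded operator with $\sigma(T)\subseteq\overline{\D}$. One calls $T$ homogeneous if every $\varphi(T)$, $\varphi\in\mb$, is unitarily equivalent to $T$, weakly homogeneous if every $\varphi(T)$ is similar to $T$, and M\"obius bounded if $\sup_{\varphi\in\mb}\|\varphi(T)\|<\infty$.
\end{definition}

The second notion is due to Clark and Misra \cite{CM} and the third to Shields \cite{ShMob}. All three pass from $T$ to $T^*$, because $\varphi_{\theta,a}(T)^*=\varphi_{-\theta,\bar a}(T^*)$. Suppose that $T=YHY^{-1}$ with $H$ homogeneous, and let $U$ be a unitary with $HU=U\varphi(H)$. Then $X=YUY^{-1}$ satisfies
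\begin{equation}\label{equniform}
TX=X\varphi(T),\qquad \|X\|\,\|X^{-1}\|\leq C,
\end{equation}
where $C=\|Y\|^2\|Y^{-1}\|^2$ does not depend on $\varphi$. In particular, $T$ is weakly homogeneous and M\"obius bounded. Bagchi and Misra asked about the converse.

\begin{question}[{\cite[Question 10]{BM}}]\label{question}
Do weak homogeneity and M\"obius boundedness together force similarity to a homogeneous operator?
\end{question}

Ghara \cite{Gh} showed that they do not. To describe his result, call a kernel $K$ \emph{diagonal} if
\[
K(z,w)=\sum_{n=0}^\infty b_n(z\bar w)^n,\qquad z,w\in\D,
\]
with all $b_n>0$. Its reproducing kernel Hilbert space $(\hl,K)$ has the orthonormal basis $\{\sqrt{b_n}\,z^n\}_{n\geq0}$. In this basis the operator $M_z$ of multiplication by $z$ is the shift with weights $\sqrt{b_n/b_{n+1}}$. The kernels $K^{(\lambda)}(z,w)=(1-z\bar w)^{-\lambda}$, $\lambda>0$, are diagonal, and so is a product of two diagonal kernels. Consider the following growth condition:
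\begin{equation}\label{eqgrowth}
\lim_{|z|\to1}(1-|z|^2)^\gamma K(z,z)\in\{0,\infty\}\quad\text{for every }\gamma\in\mathbb R.
\end{equation}
Recall also that $T$ lies in the Cowen--Douglas class $B_1(\D)$ of \cite{CD} when the operators $T-w$, $w\in\D$, are onto and have one-dimensional kernels which together span a dense subspace.

Ghara's theorem \cite[Theorem 5.3]{Gh} concerns a diagonal kernel $K$ which satisfies \eqref{eqgrowth} and for which $M_z^*$ is a weakly homogeneous member of $B_1(\D)$. It asserts that, for every $\lambda>0$, the operator $M_z$ on $(\hl,KK^{(\lambda)})$ is a counterexample to Question \ref{question}. The proof in \cite{Gh} rules out similarity to a homogeneous operator by determining what that operator would have to be. A theorem of Salinas \cite{Sal} on products of kernels places its adjoint in $B_1(\D)$. Misra's classification \cite{Mi}, which rests on the curvature invariant of \cite{CD}, identifies it with $M_z$ on some $(\hl,K^{(\mu)})$. The similarity criterion for weighted shifts \cite{ShShift} then contradicts \eqref{eqgrowth}.

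We know of no other proof in the literature. Later work provides a sufficient condition for a shift to be weakly homogeneous \cite{HJ}, a study of the analogous problem for the unitary group \cite{GKT}, and strongly irreducible weakly homogeneous operators of every rank $r\geq2$ that are not similar to homogeneous ones \cite{JY}.

Our proof uses nothing about the homogeneous operator except the estimate \eqref{equniform}. Testing this estimate on two eigenvectors shows that the functions in \eqref{eqgrowth}, once normalized, are bounded above or below by constants \emph{independent of $\gamma$}. The two alternatives in \eqref{eqgrowth} then split $\mathbb R$ into two non-empty closed sets, which is absurd. This argument, Proposition \ref{propmain}, is the new part of the paper, and it replaces all three results quoted above.

The other two assertions are proved with known ideas. Tensoring the intertwiners is the idea of \cite[Section 2]{Gh}, where it is developed for weighted composition operators and jets of all orders. The description of a product of kernels by a tensor product is due to Aronszajn \cite{Ar}. By working with eigenvectors of the adjoint, we read off weak homogeneity, M\"obius boundedness and the bound on the spectrum from a single invariant subspace.

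Section \ref{secprod} treats weak homogeneity and M\"obius boundedness. Section \ref{secmain} contains the obstruction to \eqref{equniform}, the theorem and an explicit example. Section \ref{secrem} has two supplementary remarks.

\section{Eigenvectors, products of kernels and weak homogeneity}\label{secprod}

For a diagonal kernel $K$ and $w\in\D$, put $e_K(w)=K(\cdot,\bar w)$. These vectors span a dense subspace of $(\hl,K)$, depend holomorphically on $w$, and satisfy
\[
\langle f,e_K(w)\rangle=f(\bar w),\qquad \langle e_K(v),e_K(w)\rangle=K(v,w).
\]
By the first identity, $M_z$ is bounded exactly when there is a bounded operator $S_K$ with
\[
S_K\,e_K(w)=w\,e_K(w),\qquad w\in\D,
\]
and then $S_K=M_z^*$. We start with the standard description of intertwiners by their action on eigenvectors (cf.\ \cite{CD} and \cite[Lemma 2.7]{Gh}).

\begin{lemma}\label{lemeigen}
Let $K$ be a diagonal kernel such that $S_K$ is bounded and $\sigma(S_K)\subseteq\overline{\D}$. Let $\varphi\in\mb$, and let $X$ be a bounded invertible operator on $(\hl,K)$. Then $S_KX=X\varphi(S_K)$ if and only if
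\[
Xe_K(w)=g(w)\,e_K(\varphi(w)),\qquad w\in\D,
\]
for some function $g:\D\to\mathbb C$. Any such $g$ is holomorphic and has no zeros.
\end{lemma}

\begin{proof}
If $S_Kx=vx$ with $v\in\D$, then $\langle x,z^n\rangle=\langle S_K^nx,1\rangle=v^n\langle x,1\rangle$ for all $n$, so $x=\langle x,1\rangle e_K(v)$. Thus $\ker(S_K-v)=\mathbb C e_K(v)$. Since $\varphi(S_K)e_K(w)=\varphi(w)e_K(w)$, the relation $S_KX=X\varphi(S_K)$ says precisely that $Xe_K(w)\in\ker(S_K-\varphi(w))$ for all $w$. This proves the equivalence. Finally, $g(w)=\langle Xe_K(w),1\rangle$ is holomorphic, and it has no zeros because $X$ is injective.
\end{proof}

Write $e_\lambda$ and $S_\lambda$ for $e_K$ and $S_K$ when $K=K^{(\lambda)}$. We recall why $S_\lambda$ is homogeneous. The weights $\sqrt{(n+1)/(n+\lambda)}$ tend to $1$, so $S_\lambda$ is bounded with spectral radius $1$. For $\varphi=\varphi_{\theta,a}$, the identity
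\[
1-\varphi(v)\overline{\varphi(w)}=\frac{(1-|a|^2)(1-v\bar w)}{(1-\bar av)(1-a\bar w)}
\]
shows that the assignment
\begin{equation}\label{equnitary}
U_\varphi\, e_\lambda(w)=\frac{(1-|a|^2)^{\lambda/2}}{(1-\bar aw)^{\lambda}}\;e_\lambda(\varphi(w))
\end{equation}
preserves inner products. Its values span a dense subspace, so it extends to a unitary. Lemma \ref{lemeigen} gives $S_\lambda U_\varphi=U_\varphi\varphi(S_\lambda)$.

\begin{proposition}\label{propprod}
Let $K$ be a diagonal kernel, let $\lambda>0$, and put $L=KK^{(\lambda)}$. Then $S_L$ is bounded and M\"obius bounded. If $S_K$ is weakly homogeneous, then so is $S_L$.
\end{proposition}

\begin{proof}
The vectors $e_K(w)\otimes e_\lambda(w)$ have the same inner products as the vectors $e_L(w)$. We may therefore identify $(\hl,L)$ with their closed span $N$ in $(\hl,K)\otimes(\hl,K^{(\lambda)})$, so that
\[
e_L(w)=e_K(w)\otimes e_\lambda(w).
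\]
The operator $I\otimes S_\lambda$ multiplies this vector by $w$. Hence it leaves $N$ invariant, and $S_L=(I\otimes S_\lambda)|_N$. It follows that $\|S_L^n\|\leq\|S_\lambda^n\|$ for all $n$, whence $\sigma(S_L)\subseteq\overline{\D}$, and that
\[
\|\varphi(S_L)\|=\big\|(I\otimes\varphi(S_\lambda))|_N\big\|\leq\|\varphi(S_\lambda)\|=\|S_\lambda\|,\qquad\varphi\in\mb.
\]

Now let $S_K$ be weakly homogeneous. Given $\varphi\in\mb$, choose an invertible $X$ with $S_KX=X\varphi(S_K)$. By Lemma \ref{lemeigen} and \eqref{equnitary}, the invertible operator $X\otimes U_\varphi$ maps each line $\mathbb Ce_L(w)$ onto the line $\mathbb Ce_L(\varphi(w))$. It thus permutes these lines, and so restricts to an invertible operator on their closed span $N$. By Lemma \ref{lemeigen}, the restriction is a similarity between $\varphi(S_L)$ and $S_L$.
\end{proof}

\section{An obstruction to similarity with a homogeneous operator}\label{secmain}

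The next proposition shows that \eqref{equniform} and \eqref{eqgrowth} are incompatible.

\begin{proposition}\label{propmain}
Let $L$ be a diagonal kernel satisfying \eqref{eqgrowth}, such that $T=S_L$ is bounded and $\sigma(T)\subseteq\overline{\D}$. Then there is no constant $C$ for which \eqref{equniform} has an invertible solution $X$ for every $\varphi\in\mb$.
\end{proposition}

\begin{proof}
Suppose that $C$ is such a constant. For $t\in\mathbb R$, put
\[
W_t(w)=(1-|w|^2)^t\,\frac{\|e_L(w)\|}{\|e_L(0)\|},\qquad w\in\D.
\]
Since $\|e_L(w)\|^2=L(w,w)$, the function $W_t$ is positive, continuous and radial, and $W_t(0)=1$. By \eqref{eqgrowth}, it tends to $0$ or to $\infty$ as $|w|\to1$.

\smallskip
\noindent\textbf{Claim.} For all $t\in\mathbb R$ and $a\in\D$ there is a point $b\in\D$ with
\begin{equation}\label{eqsquare}
C^{-1}W_t(b)\leq W_t(a)^2\leq C\,W_t(b).
\end{equation}

Choose $\varphi\in\mb$ with $\varphi(0)=a$, an operator $X$ satisfying \eqref{equniform}, and $g$ as in Lemma \ref{lemeigen}. Since $1-|\varphi(w)|^2=|\varphi'(w)|(1-|w|^2)$, we have
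\begin{equation}\label{eqratio}
\frac{\|Xe_L(w)\|}{\|e_L(w)\|}=\exp\big(h(w)\big)\,\frac{W_t(\varphi(w))}{W_t(w)},
\qquad\text{where } h=\log|g|-t\log|\varphi'|.
\end{equation}
The left side lies between $\|X^{-1}\|^{-1}$ and $\|X\|$, so the quotient of any two of its values lies in $[C^{-1},C]$. The function $h$ is harmonic, because $g$ and $\varphi'$ are holomorphic without zeros. By the mean value property and continuity, there is a point $w$ with $|w|=|a|$ and $h(w)=h(0)$. Divide \eqref{eqratio} at $0$ by \eqref{eqratio} at this $w$. As $W_t(w)=W_t(a)$, the quotient is $W_t(a)^2/W_t(\varphi(w))$. This proves the claim with $b=\varphi(w)$.

\smallskip
If $W_t\to0$, then $M=\sup_{\D}W_t$ is finite, and \eqref{eqsquare} gives $M^2\leq CM$, so $M\leq C$. If $W_t\to\infty$, then $m=\inf_{\D}W_t$ is positive, and \eqref{eqsquare} gives $m^2\geq C^{-1}m$, so $m\geq C^{-1}$. Since one of these two cases occurs for each $t$, we obtain
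\begin{align*}
\{t: W_t\to0\}&=\{t: W_t(w)\leq C\text{ for all }w\in\D\},\\
\{t: W_t\to\infty\}&=\{t: W_t(w)\geq C^{-1}\text{ for all }w\in\D\}.
\end{align*}
The sets on the left are complementary in $\mathbb R$. The sets on the right are closed, since $W_t(w)$ is continuous in $t$. Neither is all of $\mathbb R$, since $W_t(\frac12)=(\frac34)^t\,W_0(\frac12)$ takes every positive value. This contradicts the connectedness of $\mathbb R$.
\end{proof}

We now obtain \cite[Theorem 5.3]{Gh}, without the assumption that $M_z^*$ on $(\hl,K)$ belongs to $B_1(\D)$.

\begin{theorem}\label{thmmain}
Let $K$ be a diagonal kernel satisfying \eqref{eqgrowth}, and suppose that $M_z^*$ on $(\hl,K)$ is weakly homogeneous. Then, for every $\lambda>0$, the operator $M_z$ on $(\hl,KK^{(\lambda)})$ is M\"obius bounded and weakly homogeneous, and no homogeneous operator is similar to it.
\end{theorem}

\begin{proof}
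Put $L=KK^{(\lambda)}$. It is enough to prove the three assertions for the adjoint $S_L$. The first two are given by Proposition \ref{propprod}. Since $L(z,z)=(1-|z|^2)^{-\lambda}K(z,z)$, the kernel $L$ satisfies \eqref{eqgrowth}. If $S_L$ were similar to a homogeneous operator, then \eqref{equniform} would hold for $T=S_L$ with one constant $C$ for all $\varphi$, contrary to Proposition \ref{propmain}.
\end{proof}

To settle Question \ref{question} one needs a kernel satisfying the hypotheses. As in \cite[Corollary 5.4]{Gh}, we take the Dirichlet kernel
\[
K_{(-1)}(z,w)=\sum_{n=0}^\infty\frac{(z\bar w)^n}{n+1}=\frac1{z\bar w}\log\frac1{1-z\bar w}.
\]

\begin{corollary}\label{cordirichlet}
The conclusions of Theorem \ref{thmmain} hold for $M_z$ on $(\hl,K_{(-1)}K^{(\lambda)})$, $\lambda>0$. In particular, Question \ref{question} has a negative answer.
\end{corollary}

\begin{proof}
For $K=K_{(-1)}$, the limit in \eqref{eqgrowth} is $0$ if $\gamma>0$ and $\infty$ if $\gamma\leq0$. The weights $\sqrt{(n+2)/(n+1)}$ of $M_z$ on $(\hl,K)$ tend to $1$, so $M_z$ is bounded with spectral radius $1$. The space $(\hl,K)$ consists of the holomorphic functions $f$ with $\int_\D|f'|^2\,dA<\infty$, and this integral does not change when $f$ is replaced by $C_\varphi f=f\circ\varphi$, $\varphi\in\mb$. By the closed graph theorem, $C_\varphi$ and its inverse $C_{\varphi^{-1}}$ are bounded. Since $C_\varphi M_z=\varphi(M_z)C_\varphi$, the operator $M_z$ is weakly homogeneous, and hence so is $M_z^*$. Theorem \ref{thmmain} now applies.
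\end{proof}

\section{Concluding remarks}\label{secrem}

The class $B_1(\D)$ played no part in the proof, but one can check directly that the examples of \cite{Gh} have their adjoints in it. In the setting of Theorem \ref{thmmain}, suppose that $b_{n+1}\leq\beta b_n$ for some $\beta$ and all $n$. This holds for the Dirichlet kernel. It also holds whenever $S_K\in B_1(\D)$, since $M_z$ is then bounded below. If $a_n$ and $c_n$ denote the coefficients of $K^{(\lambda)}$ and $L=KK^{(\lambda)}$, then $a_{n+1}\leq(1+\lambda)a_n$, and so
\[
c_{n+1}=b_0a_{n+1}+\sum_{k=0}^nb_{k+1}a_{n-k}\leq(1+\lambda+\beta)\,c_n.
\]
Thus $M_z$ is bounded below on $(\hl,L)$, that is, $S_L$ is onto. For $w\in\D$, the operator $(S_L-w)(I-\bar wS_L)^{-1}$ is similar to $S_L$, so $S_L-w$ is onto as well. Its kernel is $\mathbb Ce_L(w)$ by the proof of Lemma \ref{lemeigen}. Hence $S_L\in B_1(\D)$.

It is asked in \cite[Section 6]{Gh} whether a weakly homogeneous operator with uniformly bounded intertwiners must be similar to a homogeneous operator. We do not settle that question. However, Proposition \ref{propmain} shows that the operators of Theorem \ref{thmmain} cannot serve as counterexamples to its formulation through \eqref{equniform}, because they do not satisfy \eqref{equniform} with any fixed $C$. The proposition may be viewed as an approximate counterpart of the rigidity theorems for unitary intertwiners, the case $C=1$, which single out the kernels $K^{(\lambda)}$; see \cite{Mi} and, in the language of weighted composition operators, \cite{MMV} and \cite{HT}.

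\end{document}
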